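\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bL}{\mathbf\Lambda}
\newcommand{\sP}{\mathsf P}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\hV}{\widehat V}
\newcommand{\hU}{\widehat U}
\newcommand{\bx}{\boxtimes}
\newcommand{\tri}{\triangleright}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

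\title[Minimal resolutions of the modules $\cV_\alpha$]{Minimal resolutions of $0$-Hecke modules for dual immaculate quasisymmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$0$-Hecke algebra, dual immaculate function, minimal resolution, Ext-group, Poincar\'e series}
\subjclass[2020]{20C08, 05E05, 05E10, 16E05}

\begin{document}

\begin{abstract}
For a composition $\alpha$ of $n$, let $\cV_\alpha$ be the $H_n(0)$-module spanned by the standard immaculate tableaux of shape $\alpha$. Choi, Kim, Nam, and Oh found the first two terms of its minimal projective and injective resolutions. We determine all terms of both resolutions. Equivalently, we give explicit recursions for the dimensions of $\Ext^i(\cV_\alpha,\bF_\beta)$ and $\Ext^i(\bF_\beta,\cV_\alpha)$ for every $i\ge0$ and every simple module $\bF_\beta$. It follows that both Poincar\'e series are rational, and that $\cV_\alpha$ is either projective or of complexity $n-2$. We also give a tableau formula for $\dim\Ext^i(\cV_\alpha,\cV_\beta)$ when $i=0,1$, with no restriction on $\alpha$ and $\beta$.
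\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Norton~\cite{Norton}, the simple modules $\bF_\alpha$ of the $0$-Hecke algebra $H_n(0)$ and their projective covers $\bP_\alpha$ are indexed by the compositions $\alpha$ of $n$. In the Grothendieck groups, the former correspond to the fundamental quasisymmetric functions and the latter to the noncommutative ribbon functions $R_\alpha$ \cite{DKLT,KT}.

Berg, Bergeron, Saliola, Serrano, and Zabrocki defined the dual immaculate quasisymmetric functions in~\cite{BBSSZ1} and realized them by indecomposable $H_n(0)$-modules $\cV_\alpha$ in~\cite{BBSSZ2}. The projective cover of $\cV_\alpha$ was found in~\cite{CKNO1}. For its description as a weak Bruhat interval module, its branching rules, and its filtrations, see \cite{JKLO,LOPSWW,LO}.

Extensions between simple $0$-Hecke modules were studied in \cite{Cabanes,DHT,Fayers}. The work closest to ours is that of Choi, Kim, Nam, and Oh~\cite{CKNO}. They constructed minimal projective and injective presentations of $\cV_\alpha$, and thereby computed $\Ext^1(\cV_\alpha,\bF_\beta)$ and $\Ext^1(\bF_\beta,\cV_\alpha)$. They also computed $\Hom(\cV_\alpha,\cV_\beta)$ and $\Ext^1(\cV_\alpha,\cV_\beta)$ when $\beta$ is lexicographically at most $\alpha$, and asked for a description of the Hom-space for all pairs. Later, Bardwell and Searles~\cite{BS} treated projective covers and injective hulls in all finite types, and Almousa and Lu~\cite{AL} constructed split exact complexes of projective modules. We know of no earlier computation of the resolutions of $\cV_\alpha$, for general $\alpha$, beyond degree one.

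Here we remove the restriction on the degree from the first two results of~\cite{CKNO}, and the restriction on the pair $(\alpha,\beta)$ from the third. Put
\[
V_\alpha:=\sum_{i,\beta}\dim\Ext^i(\cV_\alpha,\bF_\beta)\,t^iR_\beta,
\qquad
U_\alpha:=\sum_{i,\beta}\dim\Ext^i(\bF_\beta,\cV_\alpha)\,t^iR_\beta .
\]
The coefficient of $t^iR_\beta$ in $V_\alpha$ is the multiplicity of $\bP_\beta$ in the $i$th term of the minimal projective resolution of $\cV_\alpha$. In $U_\alpha$, it is the multiplicity of the injective hull of $\bF_\beta$ in the $i$th term of the minimal injective resolution.

Our first main result is a subtraction-free recursion for $V_\alpha$ (Theorem~\ref{thm:proj}).

Our second main result is a recursion for $U_\alpha$ (Theorem~\ref{thm:inj}). The two theorems show that $V_\alpha$ and $U_\alpha$ are rational with denominator $\prod_{k=2}^{n-1}(1-t^{2k})$, and they give the exact polynomial growth rate of both resolutions (Corollary~\ref{cor:growth}).

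Our third main result says that, for $i=0,1$ and arbitrary $\alpha,\beta$, the dimension of $\Ext^i(\cV_\alpha,\cV_\beta)$ counts certain fillings of the diagram of $\alpha$ (Theorem~\ref{thm:VV}). The case $i=0$ answers the question in \cite[Section~7(c)]{CKNO}.

The proofs start from an exact complex which lifts the defining identity of the antipode on quasisymmetric functions. It is a small type $A$ relative of the two-sided Coxeter complex of Linckelmann and Schroll~\cite{LS}, and its differential is modeled on that of De Concini and Salvetti~\cite{DS}. The use of the antipode for dual immaculate functions goes back to Grinberg~\cite{Grinberg}. A related computation is Benson's determination of the cohomology of the nilCoxeter algebra; see \cite[Section~11]{BL}. Our main task is to find exactly which classes cancel when $\Tor$ is applied to this complex. We do this by combining gradings with respect to the generators $\pi_i$ and gradings with respect to the generators $1-\pi_i$.

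Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:proj}, \ref{sec:inj}, and~\ref{sec:VV} state the three theorems, with examples and consequences. The proofs are in Section~\ref{sec:proofs}, and the last section lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[r,s]=\{r,\dots,s\}$ and $[n]=[1,n]$. The symbol $\chi(P)$ is $1$ if the statement $P$ holds and $0$ otherwise. Modules are finite dimensional over $\mathbb C$.

\subsection{Compositions and noncommutative symmetric functions}

A composition $\alpha\models n$ has size $|\alpha|=n$ and length $\ell(\alpha)$. Its diagram has $\alpha_i$ left-justified boxes in the $i$th row from the top. Let $\alpha_{>p}=(\alpha_{p+1},\alpha_{p+2},\dots)$ and $\alpha'=\alpha_{>1}$. For a composition $\gamma$, we write $\gamma\subseteq\alpha$ if $\ell(\gamma)\le\ell(\alpha)$ and $\gamma_i\le\alpha_i$ for $i\le\ell(\gamma)$. A \emph{hook} is a composition $(a,1^m)$ with $a\ge1$ and $m\ge0$.

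We identify a composition of $n\ge1$ with the word $v\in\{0,1\}^{n-1}$ whose zeros are at its proper partial sums. For $\varepsilon\in\{0,1\}$, the \emph{$\varepsilon$-blocks} of $v$ are the maximal intervals $[r,s]\subseteq[n]$ with $v_r=\dots=v_{s-1}=\varepsilon$. They partition $[n]$.

The ring of noncommutative symmetric functions has a basis consisting of $1$ and the $R_v$. Its product, and two further bilinear operations, are given by
\[
R_uR_v=R_{u0v}+R_{u1v},\qquad R_u\tri R_v=R_{u0v},\qquad R_u\odot R_v=R_{u1v}.
\]
Thus $\tri$ and $\odot$ are concatenation and near concatenation of compositions. Set $h_k=R_{(k)}$ and $h_0=1$. Let $\omega$ be the linear involution $R_v\mapsto R_{v^*}$, where $v^*_i=1-v_{n-i}$.

\subsection{The $0$-Hecke algebra and Poincar\'e series}

The algebra $H_n=H_n(0)$ is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ subject to the braid relations. The elements $\rho_i=1-\pi_i$ satisfy the same relations, so $H_n$ has bases $\{\pi_w\}$ and $\{\rho_w\}$ indexed by permutations. Let $w_0(k)$ be the longest permutation of $[k]$.

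On the simple module $\bF_v$, the generator $\pi_i$ acts by $v_i$. Put $\bS_k=\bF_{(k)}$ and $\bL_k=\bF_{(1^k)}$. These two modules are projective and injective, since they are cut out by the central idempotents $\pi_{w_0(k)}$ and $\rho_{w_0(k)}$ of $H_k$. We use the following constructions.
\begin{itemize}
\item $M\bx N$ is induced from the subalgebra $H_{k,n-k}=H_k\otimes H_{n-k}$ generated by the $\pi_i$ with $i\ne k$. Factors of size zero are omitted.
\item $M^*$ is the twist of $M$ by $\pi_i\mapsto\rho_{n-i}$. We have $\bF_v^*=\bF_{v^*}$ and $(M\bx N)^*=N^*\bx M^*$.
\item $\iota M$ is $M$ as an $H_{n+1}$-module, with $\pi_1$ acting by zero and $\pi_{i+1}$ acting as $\pi_i$.
\item $M^\vee$ is the linear dual. Here and below, left and right modules are identified through the anti-automorphism $x\mapsto x^{\mathsf T}$ fixing each $\pi_i$.
\end{itemize}

Let $\langle N,M\rangle=\bigoplus_l N\otimes H_n^{\otimes l}\otimes M$ be the bar complex. Its homology $\Tor(N,M)$ is symmetric in $N$ and $M$, and is dual to $\Ext(M,N^\vee)$. For bounded complexes of modules, we use the same notation for the total complex and its homology. Define
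\[
\sP(M)=\sum_{i,v}\dim\Tor_i(\bF_v,M)\,t^iR_v .
\]
Since $H_n$ is free over $H_{k,n-k}$, the inclusion of bar complexes gives
\begin{equation}\label{eq:shapiro}
\Tor(N,M'\bx M'')\cong\Tor^{H_{k,n-k}}(N,M'\otimes M'').
\end{equation}
For $N=\bF_{u\varepsilon u'}$, with $u$ of length $k-1$, the right side is $\Tor(\bF_u,M')\otimes\Tor(\bF_{u'},M'')$. Hence $\sP(M'\bx M'')=\sP(M')\sP(M'')$. Also $\sP(M^*)=\omega\sP(M)$ and $\sP(\bP_\alpha)=R_\alpha$.

\subsection{The modules $\cV_\alpha$ and their duals}

Let $W_\alpha$ be the set of words $x=x_1\cdots x_n$ with $\alpha_i$ letters equal to $i$, in which the first occurrences of $1,2,\dots$ appear in this order. Recording the row of each entry identifies the standard immaculate tableaux of shape $\alpha$ with $W_\alpha$. The module $\cV_\alpha$ of~\cite{BBSSZ2} then has basis $W_\alpha$, with
\begin{equation}\label{eq:V}
\pi_ix=x\ \text{ if }x_i\ge x_{i+1},\qquad \pi_ix=s_ix\ \text{ if }x_i<x_{i+1}.
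\end{equation}
Here $s_i$ exchanges the positions $i,i+1$, and words outside $W_\alpha$ are zero. Each $x\in W_\alpha$ gives one composition factor $\bF_v$, where $v_i=0$ exactly when $x_i<x_{i+1}$.

Put $\cU_\alpha=\cV_\alpha^\vee$. After the dual basis is rescaled by the signs $(-1)^{\mathrm{inv}(x)}$, this module has basis $W_\alpha$, with
\begin{equation}\label{eq:U}
\rho_ix=x\ \text{ if }x_i<x_{i+1},\qquad \rho_ix=0\ \text{ if }x_i=x_{i+1},\qquad \rho_ix=s_ix\ \text{ if }x_i>x_{i+1}.
\end{equation}
We have $V_\alpha=\sP(\cV_\alpha)$ and $U_\alpha=\sP(\cU_\alpha)$, and we set $V_\emptyset=U_\emptyset=1$. Note that $\iota\cV_\alpha=\cV_{(1,\alpha)}$ and $\iota\cU_\alpha=\cU_{(1,\alpha)}$. For a hook, $\cV_{(a,1^m)}$ is projective indecomposable \cite[Theorem~3.3]{CKNO}, and hence injective. Its socle is spanned by $12\cdots(m+1)1^{a-1}$, so
\begin{equation}\label{eq:hook}
\cU_{(a,1^m)}\cong\bP_{(1^m,a)}.
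\end{equation}

An induction product of such modules has a basis of shuffles. For~\eqref{eq:V} the left factor is given the smaller letters, and for~\eqref{eq:U} the larger letters. Grouping words by the content $\gamma$ of their first $k$ letters shows that the restrictions of $\cV_\alpha$ and $\cU_\alpha$ to $H_{k,n-k}$ are
\begin{equation}\label{eq:res}
\bigoplus_{\gamma\subseteq\alpha,\ |\gamma|=k}\cV_\gamma\otimes\cV_{\alpha/\gamma}
\qquad\text{and}\qquad
\bigoplus_{\gamma\subseteq\alpha,\ |\gamma|=k}\cU_\gamma\otimes\cU_{\alpha/\gamma},
\end{equation}
where, with $p=\ell(\gamma)$,
\begin{align*}
\cV_{\alpha/\gamma}&=\bS_{\alpha_1-\gamma_1}\bx\cdots\bx\bS_{\alpha_p-\gamma_p}\bx\cV_{\alpha_{>p}},\\
\cU_{\alpha/\gamma}&=\cU_{\alpha_{>p}}\bx\bS_{\alpha_p-\gamma_p}\bx\cdots\bx\bS_{\alpha_1-\gamma_1}.
\end{align*}

\begin{lemma}\label{lem:kill}
The element $\varrho:=\rho_{n-1}\cdots\rho_2\rho_1$ annihilates $\bF_\gamma$ and $\cV_\gamma$ for $\gamma\ne(1^n)$. It annihilates $\cU_\gamma$ if the last part of $\gamma$ is at least $2$.
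\end{lemma}

\begin{proof}
The first case is clear. For $\gamma\neq(1^n)$, a word of $\cV_\gamma$ begins with $12\cdots k\,j$ for some $j\le k$. It is fixed by $\rho_1,\dots,\rho_{k-1}$ and killed by $\rho_k$. In $\cU_\gamma$, the element $\varrho$ carries the first copy of the largest letter to the right until it meets the second copy.
\end{proof}

\section{A minimal projective resolution of $\cV_\alpha$ and $\Ext^i(\cV_\alpha,\bF_\beta)$}\label{sec:proj}

The recursion involves auxiliary series $\hV_\beta$, which are the Poincar\'e series of certain complexes defined in Subsection~\ref{sub:proj}. Set $f*V_\emptyset=f$ and
\[
f*V_\beta=f\tri V_\beta+f\odot\hV_\beta\qquad(\beta\ne\emptyset).
\]
For $\gamma\subseteq\alpha$ of length $p$, set $V_{\alpha/\gamma}=h_{\alpha_1-\gamma_1}\cdots h_{\alpha_p-\gamma_p}V_{\alpha_{>p}}$.

\begin{theorem}[Proved in Subsection~\ref{sub:proj}]\label{thm:proj}
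Let $\alpha=(a,\alpha')$ be a composition, and put
\[
E_\alpha=\sum_\gamma t^{|\gamma|}\,\omega\bigl(V_{(1^a,\gamma)}\bigr)\,V_{\alpha'/\gamma},
\]
where $\gamma$ runs over the compositions $\gamma\subseteq\alpha'$ having a part greater than $1$. Then
\begin{align*}
V_\alpha&=E_\alpha+h_a*V_{\alpha'},\\
\hV_\alpha&=E_\alpha+\chi(a\ge2)\sum_{j=0}^{\ell(\alpha')}t^{j+1}R_{(j+1,a-1)}V_{\alpha'/(1^j)} .
\end{align*}
\end{theorem}

The only series of size $|\alpha|$ that can occur on the right is $V_{(1^a,\alpha')}$, and it is multiplied by a positive power of $t$. The theorem therefore determines every $\dim\Ext^i(\cV_\alpha,\bF_\beta)$, by induction on $|\alpha|$ and $i$.

\begin{example}\label{ex:proj}
For $b\ge2$ we have $\hV_{(b)}=tR_{(1,b-1)}$, and so
\[
V_{(a,b)}=R_{(a,b)}+tR_{(a+1,b-1)}+\sum_{k=2}^bt^k\,\omega\bigl(V_{(1^a,k)}\bigr)h_{b-k}.
\]
In particular $V_{(1,2)}=(R_{(1,2)}+tR_{(2,1)})/(1-t^2)$. Next,
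\[
V_{(1,1,2)}=R_{(1,1,2)}+tR_{(1,2,1)}+t^2h_1V_{(1,2)}+t^3\omega(V_{(1,1,2)}).
\]
Thus the minimal projective resolution of $\cV_{(2,2)}$ begins
\[
\cdots\to\bP_{(1,2,1)}\oplus\bP_{(1,3)}\to\bP_{(2,2)}\to\bP_{(1,3)}\to\bP_{(3,1)}\to\bP_{(2,2)}\to\cV_{(2,2)}\to0 .
\]
\end{example}

\section{A minimal injective resolution of $\cV_\alpha$ and $\Ext^i(\bF_\beta,\cV_\alpha)$}\label{sec:inj}

There are again auxiliary series $\hU_\beta$. We set $f*U_\emptyset=f$, and $f*U_\beta=f\tri U_\beta+f\odot\hU_\beta$ for $\beta\ne\emptyset$. We also need the polynomials $T_\alpha$ given by $T_{(a,1^m)}=R_{(1^m,a)}$ for hooks and by
\[
T_{(a,\alpha')}=\sum_{j=1}^at^{j-1}\bigl(R_{(1^j)}\tri T_{\alpha'}\bigr)h_{a-j}
\]
otherwise. For $\gamma\subseteq\alpha$ of length $p$, set $h_{\alpha/\gamma}=h_{\alpha_p-\gamma_p}\cdots h_{\alpha_1-\gamma_1}$.

\begin{theorem}[Proved in Subsection~\ref{sub:inj}]\label{thm:inj}
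Let $\alpha=(a,\alpha')$ be a composition.
\begin{enumerate}
\item If $\alpha=(a,1^m)$, then $U_\alpha=R_{(1^m,a)}$ and $\hU_\alpha=\chi(a\ge2)\,tR_{(1^{m+1},a-1)}$.
\item If $\alpha$ is not a hook, then
\[
U_\alpha=\sum_{j=1}^at^{j-1}U_{(1^j,\alpha')}h_{a-j},\qquad
\hU_\alpha=U_\alpha-(h_1*U_{\alpha'})h_{a-1}.
\]
\item If $\alpha$ is not a hook and $a=1$, then
\begin{align*}
U_\alpha=h_1*U_{\alpha'}
&+\sum_{\gamma}t^{|\gamma|-1}\,\omega(U_\gamma-T_\gamma)\,U_{\alpha_{>\ell(\gamma)}}\,h_{\alpha/\gamma}\\
&+\sum_{\delta}t^{|\delta|-1}\bigl(\omega(T_\delta)*U_{\alpha_{>\ell(\delta)}}\bigr)h_{\alpha/\delta}.
\end{align*}
Here $\gamma\subseteq\alpha$ has some part greater than $1$, and $\delta\subseteq\alpha$ has last part greater than~$1$.
\end{enumerate}
All the series $\hU_\gamma$ and $U_\gamma-T_\gamma$ have nonnegative coefficients.
\end{theorem}

These identities determine every $\dim\Ext^i(\bF_\beta,\cV_\alpha)$: in each size, one applies (c) first and then (b).

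\begin{example}
The modules $\cV_{(1,2)}$ and $\cV_{(1,1,2)}$ are simple, hence self-dual. By (b),
\begin{align*}
U_{(2,2)}&=V_{(1,2)}h_1+tV_{(1,1,2)}\\
&=R_{(1,2,1)}+R_{(1,3)}+t\bigl(R_{(2,1,1)}+R_{(2,2)}+R_{(1,1,2)}\bigr)+t^2\bigl(2R_{(1,2,1)}+R_{(1,3)}\bigr)+\cdots .
\end{align*}
\end{example}

\begin{corollary}\label{cor:growth}
Let $\alpha\models n$ and $\Delta_n=\prod_{k=2}^{n-1}(1-t^{2k})$. Then $\Delta_nV_\alpha$ and $\Delta_nU_\alpha$ are polynomials in $t$. If $\alpha$ is not a hook, then after each $R_\beta$ is replaced by $1$, both $V_\alpha$ and $U_\alpha$ have a pole of order exactly $n-2$ at $t=1$. In particular, $\cV_\alpha$ then has complexity $n-2$.
\end{corollary}

\begin{proof}
We prove the first assertion by induction on $n$, including the hatted series. The cases $n\le2$ and the case of $U_\alpha$ for a hook are immediate. Otherwise, for $\alpha_1=1$, each recursion has the form $X=t^{n-1}\omega(X)+Z$. Every term of $Z$ involves at most two non-polynomial series, of sizes less than $n$ and of total size at most $n$. Since Gaussian binomial coefficients are polynomials, $\Delta_k\Delta_l$ divides $\Delta_{k+l-1}$ for $k,l\geq1$. So $\Delta_{n-1}Z$ is a polynomial, and $(1-t^{2n-2})X=Z+t^{n-1}\omega(Z)$. The case $\alpha_1\ge2$ and the hatted series now follow from the remaining identities.

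The pole order is thus at most $n-2$. For the lower bound we use nonnegativity and induction, starting from $\alpha=(1,2)$ in Example~\ref{ex:proj}. Let $n\ge4$ and $\alpha_1=1$. Either $\alpha'$ is not a hook, or $\alpha=(1,b,1^m)$ contains a non-hook of size $n-1$. In both cases $Z$ specializes to a series with a pole of order at least $n-3$, and $X$ specializes to that series divided by $1-t^{n-1}$. For $\alpha_1=a\ge2$, use the term indexed by $(1^a,\alpha')$.
\end{proof}

\section{$\Ext^i(\cV_\alpha,\cV_\beta)$ with $i=0,1$ for arbitrary $\alpha$ and $\beta$}\label{sec:VV}

Let $\alpha,\beta\models n$ with $n\geq1$, and let $q\ge1$ be least such that all parts of $\beta_{>q}$ equal $1$. An \emph{$(\alpha,\beta)$-tableau} is a filling of the diagram of $\alpha$ with entries in $[q]$ such that
\begin{itemize}
\item each $k<q$ occurs exactly $\beta_k$ times,
\item the rows weakly decrease from left to right, and
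\item the first column, read downwards, is
\[
1^{j_1}\,2^{j_2}\cdots(q-1)^{j_{q-1}}\,q^{\,\ell(\beta)-q+1}\,w,
\]
where all $j_k\ge1$ and $w$ is a strictly decreasing, possibly empty, word in $[q-1]$.
\end{itemize}
Its \emph{excess} is $\sum_k(j_k-1)$.

\begin{theorem}[Proved in Subsection~\ref{sub:VV}]\label{thm:VV}
For $i=0,1$, the dimension of $\Ext^i(\cV_\alpha,\cV_\beta)$ is the number of $(\alpha,\beta)$-tableaux of excess $i$. In particular, this group vanishes unless $\ell(\alpha)\ge\ell(\beta)+i$.
\end{theorem}

\begin{example}
We separate rows by slashes.

(a) For $\alpha=(1,1,2)$ and $\beta=(2,2)$, the only tableau is $1/1/22$, of excess $1$. So $\Hom(\cV_\alpha,\cV_\beta)=0$ and $\dim\Ext^1(\cV_\alpha,\cV_\beta)=1$.

(b) For $\alpha=(1,1,3,2)$ and $\beta=(2,3,2)$, the tableaux of excess $0$ are $1/2/331/22$ and $1/2/332/21$. So $\dim\Hom(\cV_\alpha,\cV_\beta)=2$. A basis sends the generator $1233344$ to $1232132-1233122$ and to $1232231-1233221$, respectively. This corrects the value $1$ given in \cite[Example~5.7(b)]{CKNO}.
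\end{example}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{An exact complex of induced modules}

Let $M$ be an $H_n$-module and $0\le k\le n$. Let $M^{(k)}$ be the $H_{k,n-k}$-module on the space $M$ in which $\pi_j$ acts as $\rho_{k-j}$ for $j<k$, and as $\pi_j$ for $j>k$. Put
\[
A_k(M)=H_n\otimes_{H_{k,n-k}}M^{(k)} .
\]
Thus $A_0(M)=M$ and $A_n(M)=M^*$. A summand $M'\otimes M''$ of the restriction of $M$ to $H_{k,n-k}$ gives a summand $M'^*\bx M''$ of $A_k(M)$. Define $\partial_k:A_k(M)\to A_{k-1}(M)$ by
\[
\partial_k(1\otimes x)=\sum_{i=1}^k(-1)^{i-1}\sfa_i\otimes\sfb_ix,
\]
where $\sfa_i=\pi_i\pi_{i+1}\cdots\pi_{k-1}$ and $\sfb_i=\pi_{k-1}\pi_{k-2}\cdots\pi_{k-i+1}$. Here $\sfa_k=\sfb_1=1$, and $\sfb_ix$ refers to the original action. We write $A_{[r,s]}(M)$ for the part in degrees $r,\dots,s$.

\begin{lemma}\label{lem:A}
\begin{enumerate}
\item $A(M)$ is an exact complex of $H_n$-modules.
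\item A homomorphism $f:L\to L'\bx\bS_1$ of $H_k$-modules, written as $f(x)=\sum_i\sfa_i\otimes f_i(x)$, is determined by $f_1$. Replacing $\pi$ by $\rho$ in $\sfa_i$ and $\sfb_i$ multiplies $\partial_k$ by $(-1)^{k-1}$.
\item $\Tor(N,A_{[r,s]}(M))\cong\Tor(A_{[r,s]}(N),M)$, compatibly with the maps between truncations.
\item If $M'\otimes M''$ is a summand of the restriction of $M$ to $H_{k,n-k}$, there is a chain map $A(M')\bx M''\to A(M)$ which in degree $k$ is the inclusion of $M'^*\bx M''$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the relation $\pi_{r+1}\sfa_i=\sfa_i\pi_r$ for $i\le r\le k-2$, and its transpose. To see that $\partial_k$ is well defined, we must check that $\pi_j\partial_k(1\otimes x)=\partial_k(1\otimes\rho_{k-j}x)$ for $j<k$; the generators with $j>k$ commute with everything involved. If $i<j$, then $\pi_j\sfa_i=\sfa_i\pi_{j-1}$, and $\rho_{k-j}$ commutes with $\sfb_i$. If $i>j+1$, then $\pi_j$ commutes with $\sfa_i$, and $\rho_{k-1-j}\sfb_i=\sfb_i\rho_{k-j}$. Up to sign, the two remaining terms are
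\[
\pi_j\sfa_{j+1}\otimes\sfb_jx-\sfa_{j+1}\otimes\sfb_j\pi_{k-j}x .
\]
Both operations turn this into $\pi_j\sfa_{j+1}\otimes\sfb_j\rho_{k-j}x$.

Let primes refer to $k-1$. For $i\le j<k$ we have $\sfa_i\sfa'_j=\sfa_{j+1}\sfa'_i\pi_{k-1}$ and $\pi_{k-1}\sfb'_j\sfb_i=\sfb'_i\sfb_{j+1}$. So the terms $(i,j)$ and $(j+1,i)$ of $\partial_{k-1}\partial_k$ cancel.

Write $A_k(M)=\bigoplus_I\pi_{w_I}\otimes M$, where $I$ runs over the $k$-subsets of $[n]$ and $w_I$ is the shortest permutation with $w_I([k])=I$. If $1\in I$, then $\partial_k(\pi_{w_I}\otimes x)$ is $\pi_{w_{I\setminus\{1\}}}\otimes x$ plus terms with shorter coset representatives. Hence $\partial_k$ has rank at least $\binom{n-1}{k-1}\dim M$. This forces exactness.

(b) Comparing coefficients of $\sfa_j$ in $f(\pi_jx)=\pi_jf(x)$ gives $f_{j+1}(x)=f_j(\pi_jx)-f_j(x)$. For the second assertion we may take $n=k$. By symmetry, the $\rho$-version of $\partial_k$ is a homomorphism, and its coefficient of $\sfa_1$ is $(-1)^{k-1}x$.

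(c) We have $A(M)=A(H_n)\otimes_{H_n}M$. The bimodules $A_k(H_n)$ are free on each side, and $x\otimes y\mapsto y^{\mathsf T}\otimes x^{\mathsf T}$ commutes with $\partial_k$ up to the sign $(-1)^{k-1}$.

(d) The differentials $\partial_j$ with $j\le k$ involve only $H_k$, so the inclusion $M'\otimes M''\subseteq M$ induces the map.
\end{proof}

Let $C$ be a bounded complex. We say that a class in $\Tor(N,C_k)$ \emph{lifts in $C$} if it lies in the image of $\Tor(N,C_{\le k})\to\Tor(N,C_k)$. Chain maps preserve this property. We use two consequences.
\begin{itemize}
\item[(L1)] In the setting of Lemma~\ref{lem:A}(d), suppose that $x\in\Tor(\bF_u,M'^*)$ lifts in $A_{[1,k]}(M')$. Then every $x\otimes y\in\Tor(\bF_{u\varepsilon u'},M'^*\bx M'')$ lifts in $A_{[r,s]}(M)$, whenever $1\le r\le k\le s$.
\item[(L2)] Let $C'\subseteq C$ be a subcomplex with $C_k=C'_k\oplus C''_k$, and suppose that all classes of all $\Tor(N,C''_k)$ lift in $C$. Then $\Tor_i(N,C')\to\Tor_i(N,C)$ is injective, with cokernel isomorphic to $\bigoplus_k\Tor_{i-k}(N,C''_k)$.
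\end{itemize}
For (L2), filter $C$ by the subcomplexes $C'+C_{\le k}$. The hypothesis makes every connecting map zero.

\subsection{Gradings and lifting criteria}

Fix $\xi\in\{\pi,\rho\}$. We let the $\xi_i$ act, subject to the $0$-Hecke relations, on three kinds of sets:
\begin{itemize}
\item \emph{words} in an ordered alphabet, where $\xi_i$ sorts the positions $i,i+1$ into weakly decreasing order;
\item the values $\mu\in[n]$ of a \emph{forward marker}, where $\xi_i$ sends $i$ to $i+1$ and fixes the rest;
\item the values $\nu\in[n+1]$ of a \emph{backward marker}, where $\xi_i$ sends $i+1$ to $i$ and fixes the rest.
\end{itemize}
A \emph{$\xi$-grading} by such a set is a decomposition $M=\bigoplus_zM_z$ with $\xi_iM_z\subseteq M_{\xi_iz}$. For $y\in M_z$, give the chain $x\otimes\xi_{w_1}\otimes\cdots\otimes\xi_{w_l}\otimes y$ of $\langle N,M\rangle$ the degree $\xi_{w_1}\cdots\xi_{w_l}z$. Only the face in which $\xi_{w_1}$ acts on $x$ can change this degree. We obtain two decompositions into subcomplexes.
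\begin{itemize}
\item[(G1)] Let $N=\bF_v$, and take $1$-blocks if $\xi=\pi$ and $0$-blocks if $\xi=\rho$. That face vanishes unless $w_1$ preserves the blocks. So $\langle\bF_v,M\rangle$ splits according to the multiset of letters in each block or, for a marker, the block containing it.
\item[(G2)] Let $N$ have a backward marker and $M$ a forward marker. Since $\xi_i\mu\ge\nu$ if and only if $\mu\ge\xi_i\nu$, we have $\langle N,M\rangle=\langle N,M\rangle^{<}\oplus\langle N,M\rangle^{\ge}$. The superscript compares the degree of the chain with the degree of $x$.
\end{itemize}
Gradings pass to induced modules, and~\eqref{eq:shapiro} respects both decompositions. A $\xi$-grading of $M$ also makes $A(M)$ a graded complex, with
\[
\deg(\xi_w\otimes x)=\xi_w\xi_{w_0(k)}\deg x\qquad\text{on }A_k(M).
\]
For $\xi=\pi$ this follows from $\sfa_i\pi_{w_0(k-1)}\sfb_i=\pi_{w_0(k)}$. For $\xi=\rho$, use Lemma~\ref{lem:A}(b) as well.

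Let $B$ be an $H_b$-module with $b\ge1$, and let $n=b+m$. Define a complex $D=D^m(B)$ by
\[
D_j=\iota^jB\bx\bS_{m-j}\quad(0\le j\le m),\qquad \partial_j(1\otimes x)=\rho_1\cdots\rho_{b+j-1}\otimes x .
\]
Since $\rho_b,\dots,\rho_{n-1}$ kill $(\iota^mB)^*$, Lemma~\ref{lem:A}(b) shows that, up to signs and a shift,
\begin{equation}\label{eq:D}
D^m(B)=A_{[b,n]}\bigl((\iota^mB)^*\bigr).
\end{equation}

\begin{lemma}\label{lem:D}
If $\varrho Y=0$, then every class of $\Tor(D_m,Y)$ lifts in $D^m(B)$.
\end{lemma}

\begin{proof}
Give $D$ a backward $\rho$-marker by placing $D_m$ in degree $1$, and the generators $1\otimes x$ of $D_j$ in degree $n$ for $j<m$. This is well defined because $\rho_{n-1}$ kills these generators when $m-j\geq2$. The differentials are homogeneous.

Let $Y_{\ge\mu}$ be the sum of the $\rho_wY$ with $w(1)\ge\mu$. These are submodules, and $\rho_\mu Y_{\ge\mu}\subseteq Y_{\ge\mu+1}$. We have $Y_{\ge1}=Y$. Also $Y_{\ge n}=0$, because $\rho_w\in\varrho H_n$ when $w(1)=n$. Let $\langle D,Y\rangle^\ge$ be spanned by the chains $x\otimes\rho_{w_1}\otimes\cdots\otimes\rho_{w_l}\otimes y$ with $y\in Y_{\ge\mu}$ and $\rho_{w_1}\cdots\rho_{w_l}\mu\ge\deg x$ for some $\mu$. As in (G2), this is a subcomplex. It contains all of $\langle D_m,Y\rangle$. It therefore suffices to show that $\langle D_j,Y\rangle^\ge$ is acyclic for $j<m$.

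The action on markers preserves order. So $\langle D_j,Y\rangle^\ge$ is filtered by the complexes $\langle D_j,Y_\mu\rangle^\ge$ of (G2), where $Y_\mu=Y_{\ge\mu}/Y_{\ge\mu+1}$ is placed in degree $\mu<n$. As $\bS_{m-j}$ is projective, $D_j$ is a direct summand of $H_n\otimes_{H_{b+j}}\iota^jB$. Every class of $\Tor(D_j,Y_\mu)$ is thus represented by chains in which $\deg x=n$ and all $\rho_{w_i}$ lie in $H_{b+j}\subseteq H_{n-1}$. Such chains belong to the summand $\langle D_j,Y_\mu\rangle^<$. Hence the other summand is acyclic.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $Y$ be an $H_n$-module with $\pi_1Y=0$, and let $v\in\{0,1\}^{n-1}$.
\begin{enumerate}
\item $\Tor(\bF_v,A_{[1,n]}(Y))\cong\bigoplus\Tor(\bF_v,A_{[r,s]}(Y))$, where $[r,s]$ runs over the $1$-blocks of~$v$.
\item If $\varrho Y=0$, then every class of $\Tor(\bF_v,Y^*)$ lifts in $A_{[1,n]}(Y)$.
\item If $Y\subseteq Y'$ and $\varrho(Y'/Y)=0$, then every class in the kernel of $\Tor(\bF_v,Y^*)\to\Tor(\bF_v,Y'^*)$ lifts in $A_{[1,n]}(Y)$.
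\end{enumerate}
\end{lemma}

\begin{proof}
Placing $Y$ in degree $1$ defines a forward $\pi$-marker. The generators of $A_k(Y)$ have degree $k$, which $H_{k,n-k}$ fixes. By~\eqref{eq:shapiro}, all of $\Tor(\bF_v,A_k(Y))$ belongs to the $1$-block containing $k$. Now (G1) gives (a). It also shows that, if $[b,n]$ is the last $1$-block, then
\[
\Tor(\bF_v,A_{[1,n]}(Y))\to\Tor(\bF_v,A_{[b,n]}(Y))
\]
is surjective. So in (b) and (c) it is enough to lift in $A_{[b,n]}(Y)$.

We have $\bF_v=(\iota^{n-b}B)^*$ for a simple $H_b$-module $B$. Let $Y''$ be any module with $\varrho Y''=0$. By Lemma~\ref{lem:A}(c), \eqref{eq:D}, and Lemma~\ref{lem:D}, every class of $\Tor(\bF_v,Y''^*)$ lifts in $A_{[b,n]}(Y'')$. For (b), take $Y''=Y$. For (c), take $Y''=Y'/Y$ and apply the connecting homomorphism, which is available because each $A_k$ is an exact functor.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:proj}}\label{sub:proj}

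Let $B$ be $\cV_\beta$ or $\cU_\beta$. Let $B_j$ be the span of the words beginning with $12\cdots j$, which is $\cV_{\beta/(1^j)}$ or $\cU_{\beta/(1^j)}$. Such words are killed by $\pi_1,\dots,\pi_{j-1}$. So $A(B)$ has a subcomplex $Q(B)$ with
\[
Q_j(B)=\bS_j\bx B_j,\qquad \partial_j(1\otimes x)=\pi_1\cdots\pi_{j-1}\otimes x .
\]
The auxiliary series are defined by
\[
\hV_\beta=\sP(Q(\cV_\beta)),\qquad \hU_\beta=\sP(Q(\cU_\beta)).
\]
For $a\ge1$, let $K^a(B)$ be the part of $Q(\iota^aB)$ in degrees at least $a$, shifted so that $K^a_j(B)=\bS_{a+j}\bx B_j$. If $\beta=\emptyset$, it is the single module $\bS_a$.

\begin{lemma}\label{lem:K}
$\sP(K^a(\cV_\beta))=h_a*V_\beta$ and $\sP(K^a(\cU_\beta))=h_a*U_\beta$.
\end{lemma}

\begin{proof}
Let $\beta\ne\emptyset$. If $v_a=0$, only $K^a_0=\bS_a\bx B$ contributes to $\Tor(\bF_v,K^a(B))$. This gives the term with $\tri$. The maps $1\otimes x\mapsto\pi_{w_0(a+j)}\otimes x$ form an injective chain map $K^a(B)\to\bS_a\bx Q(B)$. Its cokernel has terms $\bP_{(a,j)}\bx B_j$ with $j\ge1$, and these contribute nothing if $v_a=1$. This gives the term with $\odot$.
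\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
In $A(\cV_{(1^a,\alpha')})$, consider
\[
\partial_a:\bS_a\bx\cV_{\alpha'}\to\bS_{a-1}\bx\cV_{(1,\alpha')},\qquad 1\otimes y\mapsto\pi_1\cdots\pi_{a-1}\otimes y .
\]
The target is spanned by the shuffles of $0^{a-1}$ with words of $W_{(1,\alpha')}$, and the image by those which begin with $1$. Replacing $0$ by $1$ identifies the image with $\cV_\alpha$. By Lemma~\ref{lem:A}(a) and~\eqref{eq:res}, we get a resolution $C\to\cV_\alpha$, with augmentation $1\otimes y\mapsto1^ay$ and terms
\begin{equation}\label{eq:C}
C_j=\bigoplus_{\gamma\subseteq\alpha',\ |\gamma|=j}\cV^*_{(1^a,\gamma)}\bx\cV_{\alpha'/\gamma}.
\end{equation}
The summands with $\gamma=(1^j)$ form the subcomplex $K=K^a(\cV_{\alpha'})$. For every other $\gamma$, the module $\cV_{(1^a,\gamma)}$ is killed by $\pi_1$ and by $\varrho$. All classes of its summand therefore lift, by Lemma~\ref{lem:lift}(b) and (L1). By (L2), the maps $\Tor(\bF_v,K)\to\Tor(\bF_v,\cV_\alpha)$ are injective, and their cokernels have series $E_\alpha$. Lemma~\ref{lem:K} now gives the formula for $V_\alpha$.

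Let $\widetilde K$ be the augmented complex $K\to\cV_\alpha$, with $\cV_\alpha$ in degree zero. We have shown that $\Tor(\bF_v,\cV_\alpha)\to\Tor(\bF_v,\widetilde K)$ is surjective and that $\sP(\widetilde K)=E_\alpha$. Now
\[
Q_{j+1}(\cV_\alpha)=\bS_{j+1}\bx\bS_{a-1}\bx\cV_{\alpha'/(1^j)},\qquad
\widetilde K_{j+1}=\bS_{a+j}\bx\cV_{\alpha'/(1^j)} .
\]
Write the words $y$ of the last factor in the letters $2,3,\dots$. In both complexes, the differential sends $1\otimes y$ to $\pi_1\cdots\pi_{a+j-1}\otimes(j+1)y$ if $j\ge1$, and to $1^ay$ if $j=0$. So the projections $\bS_{j+1}\bx\bS_{a-1}\to\bS_{a+j}$ define a surjective chain map $Q(\cV_\alpha)\to\widetilde K$ which is the identity on $\cV_\alpha$. It is therefore surjective on $\Tor(\bF_v,-)$, and $\hV_\alpha=E_\alpha+\sP(J)$ for its kernel $J$.

If $a=1$, then $J=0$. Otherwise $J_{j+1}=\bP_{(j+1,a-1)}\bx\cV_{\alpha'/(1^j)}$. This term contributes to $\Tor(\bF_v,J)$ only if the first zero of $v$ is at $j+1$. Thus at most one term contributes for each $v$, and $\sP(J)=\sum_jt^{j+1}\sP(J_{j+1})$.
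\end{proof}

\subsection{Proof of Theorem~\ref{thm:inj}}\label{sub:inj}

\begin{lemma}\label{lem:row}
Let $\alpha=(a,\alpha')$ not be a hook, and let $D=D^{a-1}(\cU_{(1,\alpha')})$, so that $D_{j-1}=\cU_{(1^j,\alpha')}\bx\bS_{a-j}$. Then $D$ is a resolution of $\cU_\alpha$ with augmentation $1\otimes x\mapsto x1^{a-1}$. If $Y$ is simple or $Y=\cV_\beta$, then all classes of all $\Tor(D_{j-1},Y)$ lift in $D$.
\end{lemma}

\begin{proof}
By~\eqref{eq:D} and exactness, $D$ resolves the image of the next differential
\[
\cU_{(1,\alpha')}\bx\bS_{a-1}\to\cU_{\alpha'}\bx\bS_a .
\]
This map sends $1\otimes1y$ to $\rho_1\cdots\rho_{n-a}\cdot y1^a=1y1^{a-1}$. Its image is spanned by the shuffles beginning with $1$, and so is $\cU_\alpha$.

By Lemma~\ref{lem:A}(d), there is a chain map $D^{j-1}(\cU_{(1,\alpha')})\bx\bS_{a-j}\to D$ which is the identity in degree $j-1$. By~\eqref{eq:shapiro}, we have $\Tor(-\bx\bS_{a-j},Y)=\Tor(-,Y')$, where $Y'$ is the $\bS_{a-j}$-isotypic part of $Y$ for the last $a-j$ positions. By~\eqref{eq:res} and Lemma~\ref{lem:kill}, the module $Y'$ is a direct sum of modules killed by the element $\varrho$ of $H_{n-a+j}$ and copies of $\bL_{n-a+j}$. Lemma~\ref{lem:D} applies to the former. The latter contribute no classes, because $\bL_{n-a+j}$ is not a composition factor of $\cU_{(1^j,\alpha')}$.
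\end{proof}

The module $\cU_\gamma$ has a $\rho$-grading by words in the alphabet $\sfc<\dots<\sfd_2<\sfd_1$. The degree of $x\in W_\gamma$ is obtained by replacing each first occurrence of a letter by $\sfc$, and every other occurrence of $i$ by $\sfd_i$. That this is a grading is immediate from~\eqref{eq:U}. The position of the last $\sfc$ is a forward $\rho$-marker.

By (G1), $\Tor(\bF_v,\cU_\gamma)$ is the direct sum of an \emph{initial} part, where this marker lies in the first $0$-block, and a \emph{non-initial} part. We use the same terms for $\Tor(\bF_{v^*},\cU_\gamma^*)$. We also use them for $\bL_m\bx\cU_\gamma$, with the marker induced from the second factor. This module is spanned by the shuffles of $(p+1)\cdots(p+m)$ with words of $W_\gamma$, where $p=\ell(\gamma)$. Its marker is again the position of the last first occurrence. Hence the inclusion
\begin{equation}\label{eq:incl}
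\cU_{(\gamma,1^m)}\subseteq\bL_m\bx\cU_\gamma
\end{equation}
is homogeneous.

\begin{lemma}\label{lem:initial}
Let $\gamma$ be a nonempty composition.
\begin{enumerate}
\item The initial classes of $\cU_\gamma$ have series $T_\gamma$.
\item The inclusion~\eqref{eq:incl} induces an isomorphism on initial classes.
\item If $\gamma_1=1$, every non-initial class of $\cU_\gamma^*$ lifts in $A_{[1,|\gamma|]}(\cU_\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T'_\gamma$ be the series of the initial classes. For a hook, \eqref{eq:hook} leaves only the class of the generator $12\cdots(m+1)1^{a-1}$, which is initial. For a non-hook $(a,\gamma')$, the resolution in Lemma~\ref{lem:row} is homogeneous for the marker. Hence
\[
T'_{(a,\gamma')}=\sum_{j=1}^at^{j-1}T'_{(1^j,\gamma')}h_{a-j}.
\]
It remains to show that $T'_{(1,\beta)}=h_1\tri T'_\beta$ for $\beta\ne\emptyset$. On $A_k(\cU_{(1,\beta)})$ the marker is at least $k$, so an initial class requires $v_1=\dots=v_{k-1}=0$. If $k\ge2$ there is no such class, since $\pi_{k-1}$ acts as the identity on the inducing module. Only $A_1=\bS_1\bx\cU_\beta$ is left, and it contributes $h_1\tri T'_\beta$.

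(b) Let $M$ be the cokernel of~\eqref{eq:incl}. If all first occurrences in a word lie among its first $k$ positions, then sorting these positions increasingly gives a word of $W_{(\gamma,1^m)}$. Thus
\begin{equation}\label{eq:sort}
\rho_{w_0(k)}M_\mu=0\qquad(\mu\le k).
\end{equation}
Call a module $N$ with a backward $\rho$-marker \emph{good} if, for every $\nu$, the generators $\rho_1,\dots,\rho_{\nu-2}$ act as the identity on $N_\nu$. We claim that $\langle N,M\rangle^<$ is acyclic for good $N$. This suffices: if $[1,r]$ is the first $0$-block of $v$, then $\bF_v$ placed in degree $r+1$ is good, and $\langle\bF_v,M\rangle^<$ is the initial part.

We use induction on the largest $\nu$ with $N_\nu\ne0$. The space $N_\nu$ is a module over $H'=H_{\nu-1,n-\nu+1}$. Put $N'=H_n\otimes_{H'}N_\nu$. In terms of shuffles, the degree in $N'$ is the first position occupied by the second factor, so $N'$ is good. The natural map $N'\to N$ is bijective in degree $\nu$. Its kernel and cokernel are thus good and supported in smaller degrees. Finally, the homology of $\langle N',M\rangle^<$ is $\Tor^{H'}(N_\nu,\bigoplus_{\mu<\nu}M_\mu)$. It vanishes because the central idempotent $\rho_{w_0(\nu-1)}$ of $H'$ acts as $1$ on the first argument and, by~\eqref{eq:sort}, as $0$ on the second.

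(c) If the last part of $\gamma$ is at least $2$, use Lemmas~\ref{lem:kill} and~\ref{lem:lift}(b). For $\gamma=(1)$ there is nothing to prove. Otherwise write $\gamma=(\delta,1)$ and $Y'=\bS_1\bx\cU_\delta\supseteq\cU_\gamma$. The element $\varrho$ moves the largest letter to the end or gives zero, so it kills $Y'/\cU_\gamma$. This time, grade $Y'$ by the position of the largest letter. This also extends the marker of $\cU_\gamma$. By~\eqref{eq:shapiro}, all of $\Tor(\bF_v,Y')$ then belongs to the first $0$-block. So the non-initial classes map to zero, and Lemma~\ref{lem:lift}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inj}]
The nonnegativity assertions follow from the definition of $\hU_\gamma$ and Lemma~\ref{lem:initial}(a).

(c) The complex $A=A_{[1,n]}(\cU_\alpha)$ resolves $\cU_\alpha$, with a shift by one. Its summands are $C_\gamma=\cU_\gamma^*\bx\cU_{\alpha/\gamma}$ for $\emptyset\neq\gamma\subseteq\alpha$, and the differential removes one box from $\gamma$. We divide the classes of $\Tor(\bF_v,C_\gamma)$ into initial and non-initial ones according to their first tensor factor. By Lemma~\ref{lem:lift}(a), we may fix $v$ and treat each $1$-block $[r,s]$ separately.

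The summands with $\gamma=(1^k)$ contribute only to the block with $r=1$, and no other summand contributes to that block. They form $K^1(\cU_{\alpha'})$. This gives the term $h_1*U_{\alpha'}$ and shows that
\begin{equation}\label{eq:Kinj}
\Tor(\bF_v,K^1(\cU_{\alpha'}))\to\Tor(\bF_v,\cU_{(1,\alpha')})\quad\text{is injective.}
\end{equation}

Now let $r\ge2$. Each remaining $\gamma$ is uniquely of the form $(\delta,1^m)$, where the last part of $\delta$ is at least $2$. Let $G_\delta$ be the subquotient of $A_{[r,s]}$ formed by the $C_{(\delta,1^m)}$. By Lemma~\ref{lem:initial}(c) and (L1), the non-initial classes of $C_\gamma$ lift in $A_{[r,s]}$. The lifts involve only compositions contained in $\gamma$, so these classes lift in $G_\delta$ too.

\smallskip
\emph{Step 1: $\Tor(\bF_v,A_{[r,s]})\cong\bigoplus_\delta\Tor(\bF_v,G_\delta)$.}
Decompose both sides by (G1), using the $\rho$-grading by words. The degree of a generator of $C_\gamma$ begins with
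\[
z_\gamma=\sfd_1^{\gamma_1-1}\sfd_2^{\gamma_2-1}\cdots\sfd_{\ell(\gamma)}^{\gamma_{\ell(\gamma)}-1}\sfc^{\,\ell(\gamma)},
\]
and $H_{|\gamma|,n-|\gamma|}$ does not change this prefix. In particular, the decomposition respects the division into initial and non-initial classes. In a component containing no initial class, every class lifts, and the assertion follows from (L2).

Suppose that a component contains a nonzero initial class of $C_\gamma$. Put $e=|\gamma|-\ell(\gamma)$, the number of letters $\sfd_i$ in $z_\gamma$. The marker of $\cU_\gamma$ is always at least $\ell(\gamma)$, and the first $0$-block of $(v_1\cdots v_{|\gamma|-1})^*$ has size $|\gamma|-r+1$. Hence $r\le e+1$. Also $s\ge|\gamma|\ge e+2$, so $v_{e+1}=1$. Let $C_\eta$ contribute to the same component.
\begin{itemize}
\item If $r=e+1$, then $|\eta|\ge e+1$, and the first $e+1$ letters of $z_\eta$ and $z_\gamma$ agree as multisets.
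\item If $r\le e$, then $v_e=1$ as well. So every degree word in the component has the same first $e$ letters as $z_\gamma$, up to order, followed by $\sfc$.
\end{itemize}
In both cases $z_\eta$ and $z_\gamma$ have the same letters $\sfd_i$. Thus only one $\delta$ contributes to this component, and the assertion holds there too.

\smallskip
\emph{Step 2: computation of $\Tor(\bF_v,G_\delta)$.}
Put $g=|\delta|$ and $\beta=\alpha_{>\ell(\delta)}$. Then
\[
C_{(\delta,1^m)}=\cU^*_{(\delta,1^m)}\bx\cU_{\beta/(1^m)}\bx\Pi,
\]
where $\Pi$ is a product of modules $\bS_k$ with $\sP(\Pi)=h_{\alpha/\delta}$. The differential of $G_\delta$ first applies a map $\cU^*_{(\delta,1^m)}\to\cU^*_{(\delta,1^{m-1})}\bx\bS_1$, and then the map $\bS_1\bx\cU_{\beta/(1^m)}\to\cU_{\beta/(1^{m-1})}$ which prepends a letter. The first map is the twist of the inclusion $\cU_{(\delta,1^m)}\subseteq\bL_1\bx\cU_{(\delta,1^{m-1})}$. Indeed, in both maps the coefficient of $\sfa_1$ keeps the words ending in the largest letter and deletes that letter, so Lemma~\ref{lem:A}(b) applies. The same description with $\delta=\emptyset$ holds for $Q(\cU_\beta)$. The twists of~\eqref{eq:incl} therefore form a chain map
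\[
\Phi:G_\delta\to G'_\delta,
\]
where $G'_\delta$ consists of the terms $\cU_\delta^*\bx Q_m(\cU_\beta)\bx\Pi$, placed in degree $g+m$, with $g+m\in[r,s]$.

Twisting turns a forward $\rho$-marker into a backward $\pi$-marker. Induce this marker from the first factor to $G_\delta$ and $G'_\delta$. Since~\eqref{eq:incl} is homogeneous, so are $\Phi$ and the differentials. Apply (G1). A class of $C_{(\delta,1^m)}$ is initial exactly when its marker lies in $[r,s]$.

In the components where the marker is outside $[r,s]$, all classes lift. Summed over $v$, the blocks, and $\delta$, they give the sum over $\gamma$ in (c).

On the remaining component, $\Phi$ is a quasi-isomorphism by Lemma~\ref{lem:initial}(b). In $G'_\delta$, this component has no homology unless $g\in[r,s]$, and then it consists of the classes whose factor in $\cU_\delta^*$ is initial. If $g=s$, then $v_g=0$ or $g=n$, and only $Q_0(\cU_\beta)=\cU_\beta$ occurs. If $g<s$, then $v_g=1$. The omitted terms $Q_m$ with $g+m>s$ would contribute nothing, because of their factor $\bS_m$, so we may use all of $Q(\cU_\beta)$. Summing over $v$ gives $t^{g-1}(\omega(T_\delta)*U_\beta)h_{\alpha/\delta}$. This proves (c).

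\smallskip
(b) The formula for $U_\alpha$ follows from Lemma~\ref{lem:row} and (L2). For every $\alpha$, the complex $Q(\cU_\alpha)$ is the cone of the composite
\begin{equation}\label{eq:cone}
K^1(\cU_{\alpha'})\bx\bS_{a-1}\to\cU_{(1,\alpha')}\bx\bS_{a-1}\to\cU_\alpha .
\end{equation}
If $\alpha$ is not a hook, both maps are injective on $\Tor(\bF_v,-)$, by~\eqref{eq:Kinj} and Lemma~\ref{lem:row}. Lemma~\ref{lem:K} then gives the formula for $\hU_\alpha$.

(a) The first formula is~\eqref{eq:hook}. For $\alpha'=(1^m)$, the first map in~\eqref{eq:cone} is a quasi-isomorphism, since $Q(\bL_{m+1})=A(\bL_{m+1})$ is exact. The second is a surjection $\bL_{m+1}\bx\bS_{a-1}\to\bP_{(1^m,a)}$. Its kernel is $\bP_{(1^{m+1},a-1)}$ if $a\ge2$, and zero if $a=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:VV}}\label{sub:VV}

Put
\[
e^i(\alpha,\beta)=\dim\Ext^i(\cV_\alpha,\cV_\beta)=\dim\Tor_i(\cU_\beta,\cV_\alpha).
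\]
Write $\gamma\preceq\alpha$ if $\gamma\subseteq\alpha$ and $\ell(\gamma)\ge\ell(\alpha)-1$.

\begin{lemma}\label{lem:strip}
For $i\le1$ and $\beta\ne\emptyset$, we have $e^i(\alpha,(1,\beta))=\chi(\alpha_1=1)\,e^i(\alpha',\beta)$.
\end{lemma}

\begin{proof}
Let $N=\cU_{(1,\beta)}$ and $a=\alpha_1$. Since $\pi_1N=0$, we have $\Tor(N,\bS_k\bx M)=0$ for all $k\ge2$ and all $M$. In the resolution~\eqref{eq:C}, the term $C_1$ is zero or has first factor $\bS_{a+1}$. Hence
\[
\Tor_i(N,\bS_a\bx\cV_{\alpha'})\to\Tor_i(N,\cV_\alpha)
\]
is surjective for $i\le1$. If $a\ge2$, its source is zero. If $a=1$, it is induced by the inclusion $H_{1,n-1}\subseteq H_n$. This inclusion has the retraction $\pi_1\mapsto0$, through which both modules factor, so the map is also injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:VV}]
We use induction on $q$. If $q=1$, then $\beta=(b,1^m)$. By~\eqref{eq:hook}, we have $e^1(\alpha,\beta)=0$, and $e^0(\alpha,\beta)$ counts the words of $W_\alpha$ whose ascents are exactly $1,\dots,m$. There is one such word if $\ell(\alpha)=m+1$, and none otherwise. This agrees with the count of tableaux.

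Let $q\ge2$, so that $\beta=(b,\beta')$ is not a hook. The multiplicity of $\bS_{n-|\gamma|}$ in $\cV_{\alpha/\gamma}$ is the number of its weakly decreasing basis words, which is $\chi(\gamma\preceq\alpha)$. Lemma~\ref{lem:row}, (L2), and~\eqref{eq:res} therefore give, for all $i$,
\begin{equation}\label{eq:reduce}
e^i(\alpha,\beta)=\sum_{j=1}^b\ \sum_{\gamma\preceq\alpha,\ |\gamma|=j+|\beta'|}e^{i-j+1}\bigl(\gamma,(1^j,\beta')\bigr).
\end{equation}
For $i\le1$, Lemma~\ref{lem:strip} turns this into
\[
e^i(\alpha,\beta)=\sum_{j\ge1}\ \sum_{\delta\models|\beta'|,\ (1^j,\delta)\preceq\alpha}e^{i-j+1}(\delta,\beta').
\]

The numbers of tableaux satisfy the same recursion. In an $(\alpha,\beta)$-tableau with $j_1=j$, the entries $1$ fill the first $j$ rows and a final segment of each other row. Among those other rows, only the last can consist entirely of $1$'s. Delete the $1$'s and lower the remaining entries by one. The result is a $(\delta,\beta')$-tableau with $(1^j,\delta)\preceq\alpha$, whose excess is smaller by $j-1$. For fixed $j$ and $\delta$ this is a bijection, which completes the induction.
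\end{proof}

\section{Further avenues}

(a) Theorems~\ref{thm:proj} and~\ref{thm:inj} give the terms of the minimal resolutions, but not formulas for their differentials. Such formulas, extending the tableau maps of~\cite{CKNO}, remain to be found.

(b) We have not determined $\Ext^i(\cV_\alpha,\cV_\beta)$ for $i\ge2$ in general. Equation~\eqref{eq:reduce} reduces this problem to the case $\beta_1=1$.

(c) Lemma~\ref{lem:lift} assumes only that certain elements of $H_n(0)$ annihilate a module. It may therefore be useful for other weak Bruhat interval modules, such as those for the extended Schur functions and the quasisymmetric Schur functions.

\end{document}
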